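\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}}
\def\al{\alpha} \def\be{\beta} \def\ep{\varepsilon} \def\la{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Lucas sequences with a perfect power\\ at an index divisible by 8, 9 or 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Given coprime non-zero integers $P$ and $Q$, let $\{U_n(P,Q)\}$ be the Lucas sequence
\[
U_0=0,\quad U_1=1,\quad U_n=PU_{n-1}-QU_{n-2}\quad(n\ge2).
\]
We call such a pair $(P,Q)$ \emph{non-degenerate} if it differs from $(\pm1,1)$ and $(\pm2,1)$.
For one fixed non-degenerate pair, only finitely many terms are perfect powers, by
Peth\H{o}~\cite{Pe} and Shorey and Stewart~\cite{SS}. In the Fibonacci sequence $\{U_n(1,-1)\}$ the
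squares were found by Cohn~\cite{Co}, and all perfect powers by Bugeaud, Mignotte and
Siksek~\cite{BMS1}.

Much less is known when $P$ and $Q$ vary. Ribenboim and McDaniel~\cite{RM} showed that for $P,Q$ odd
and $P^2-4Q>0$, a square term of positive index has index $1,2,3,6$ or $12$. Bremner and
Tzanakis~\cite{BT1} proved that, among all non-degenerate pairs, $U_{12}$ is a square only for
$(1,-1)$, and $U_9$ is never a square. They went on to find the squares at every index $n\le12$
in~\cite{BT2}, and at the indices $n=2^e\ge8$ in~\cite{BT3}. The introduction of~\cite{BT3} sorts the
equations $U_n(P,Q)=y^r$ into six types. It records no result for the two hardest types, in which
the pair $(P,Q)$ and the exponent $r$ are both unknown, with $n$ fixed or also unknown. For a
one-parameter family of Lehmer sequences, restrictions on the index that are uniform in the exponent
were recently obtained by Gheisari~\cite{Gh}.

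Here we solve the equation, with $P,Q,y,r$ all unknown, for a set of indices $n$ of density $7/36$.
In particular, the theorem of~\cite{BT1} on $U_{12}$ extends to all exponents and all multiples of
$12$.

\begin{theorem}\label{Th1}
Let $(P,Q)$ be non-degenerate, and let $n$ be a positive multiple of $8$, $12$ or $18$. The only
solutions of $U_n(P,Q)=\pm y^r$ in integers $y\ge1$, $r\ge2$ are
\[
U_8(\pm1,-4)=\pm21^2,\qquad U_8(\pm4,-17)=\pm620^2,\qquad U_{12}(\pm1,-1)=\pm12^2 .
\]
\end{theorem}

The odd multiples of $9$ lead to the open case of Serre's uniformity question. For a prime $\ell$,
let $(S_\ell)$ be the following assertion: \emph{an elliptic curve over $\Q$ whose mod $\ell$ Galois
image lies in the normalizer of a non-split Cartan subgroup has complex multiplication}. This is
expected for every $\ell\ge13$, see~\cite{Zy}. It has been proved for $\ell=13,17$
in~\cite{BD1,BD2} and for $\ell=23$ in~\cite{HL}.

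\begin{theorem}\label{Th2}
Let $(P,Q)$ be non-degenerate, let $n$ be a positive multiple of $9$, and let $\ell$ be a prime.
Then $|U_n(P,Q)|$ is not an $\ell$th power in each of the following cases:
\begin{itemize}
\item $\ell=2$;
\item $\ell\equiv1\pmod{12}$;
\item $\ell\equiv7\pmod{12}$ and $\ell>19^{16}$;
\item $\ell\ge13$ and $(S_\ell)$ holds.
\end{itemize}
\end{theorem}

For odd multiples of $9$ we thus fall short of a complete solution. The exponents $3,5,7,11$ are not
treated, and the primes that are excluded unconditionally have density $1/2$.

The proofs first lower the index and then factor $U_n$. For exponents $\ell\ge5$ we apply the
modular method to the resulting ternary equations, using Frey curves and results
from~\cite{DM,BS,BVY,Iv,Si}. Four of the factors that occur are in arithmetic progression, and our
use of them follows work on products of terms of a progression, such as~\cite{BBGH}. Squares and
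cubes require elliptic curves of rank $0$ and $1$. For $U_9$ we compare three Frey curves, as in the
multi-Frey method of~\cite{BMS2}. One is the curve of signature $(2,3,\ell)$ studied by Freitas,
Naskr\c{e}cki and Stoll~\cite{FNS}, and one is the curve attached to a cubic form in~\cite{Bi,BeD}.
We have not met the third in the literature. Apart from data quoted from standard tables, every
calculation can be done by hand.

\section{The Diophantine equations}\label{DioEqns}

From now on $(P,Q)$ is non-degenerate, $\ell$ is a prime, and $|U_n|$ is an $\ell$th power. We write
$\Box$ for a non-zero rational square and $v_q$ for the $q$-adic valuation.

\subsection{Lowering the index}

Let $\al,\be$ be the roots of $X^2-PX+Q$, and put $D=P^2-4Q$, $V_m=\al^m+\be^m$. Non-degeneracy
means that $\al/\be$ is not a root of unity. For $m\ge1$ the integers $U_m,V_m$ are non-zero and
prime to $Q$, the pair $(V_m,Q^m)$ is again non-degenerate, and we have the classical identity
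\begin{equation}\label{comp}
U_{km}(P,Q)=U_m(P,Q)\,U_k(V_m,Q^m).
\end{equation}
\emph{A prime $q$ that divides both factors on the right divides $k$.} Indeed, $\al^m\equiv\be^m$
modulo a prime ideal above $q$, so the second factor is congruent to $k\al^{m(k-1)}$, while
$q\nmid Q$.

Put
\[
\Phi_3=P^2-Q,\quad \Phi_4=V_2=P^2-2Q,\quad \Phi_6=P^2-3Q,
\]
\[
\Phi_9=V_3^2-Q^3,\quad \Phi_{18}=V_3^2-3Q^3 .
\]
Then $V_3=P\Phi_6$, $V_6=V_3^2-2Q^3=\Phi_4(\Phi_4^2-3Q^2)$, and
\[
U_6=\Phi_3V_3,\quad U_8=PV_2V_4,\quad U_9=\Phi_3\Phi_9,\quad U_{12}=U_6V_6,\quad
U_{18}=U_6\Phi_9\Phi_{18}.
\]
One sees that $6\mid QU_{12}$. Since $\gcd(U_m,U_{12})=|U_{\gcd(m,12)}|$, it follows that
\begin{equation}\label{six}
\gcd(m,6)=1\quad\Longrightarrow\quad\gcd(U_m,6)=1 .
\end{equation}

\subsection{The case $8\mid n$}\label{case8}

Take $m=n/8$. By (\ref{comp}), $|U_8(V_m,Q^m)|$ is an $\ell$th power times a power of $2$.
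Theorem~4.1 of~\cite{BT3} states that the non-degenerate pairs with $U_8=\pm\Box$ or $\pm2\Box$ are
$(\pm1,-4)$ and $(\pm4,-17)$. So for $\ell=2$ we have $Q^m=-4$ or $-17$, hence $m=1$, and we obtain
the first two solutions in Theorem~\ref{Th1}.

Let $\ell$ be odd. Replace $(P,Q)$ by $(V_m,Q^m)$ and put $z=P^2-Q$. No odd prime divides two of
$P,V_2,V_4$, and
\[
P^4+V_4=2z^2,\qquad V_2^2-V_4=2Q^2 .
\]
If $P$ is odd, then $P=w^\ell$, $V_2=x^\ell$, $V_4=y^\ell$, and
\begin{equation}\label{odd8}
w^{4\ell}+y^\ell=2z^2,\qquad x^{2\ell}-y^\ell=2Q^2 .
\end{equation}
If $P=2R$ is even, then $R=2^cw^\ell$ with $0\le c<\ell$, $V_2=2x^\ell$, $V_4=2y^\ell$, and
\begin{equation}\label{even8}
8R^4+y^\ell=z^2,\qquad 2x^{2\ell}-y^\ell=Q^2,\qquad Q=2R^2-x^\ell .
\end{equation}
In both cases $w,x,y$ are non-zero and pairwise coprime, and $x,y$ are odd. The second equation
shows that $3\nmid y$.

\subsection{The cases $12\mid n$ and $18\mid n$}\label{case12}

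We may suppose $8\nmid n$. Write $n=n_0m$, where $m$ is the largest divisor of $n$ prime to $6$.
Then $n_0=12$ or $18\mid n_0$. By (\ref{comp}) and (\ref{six}), $|U_{n_0}(V_m,Q^m)|$ is an $\ell$th
power.

Let $\ell=2$. The case $18\mid n_0$ belongs to Theorem~\ref{Th2}. If $n_0=12$, then the theorem
of~\cite{BT1} and the relation $U_{12}(-P,Q)=-U_{12}(P,Q)$ give $(V_m,Q^m)=(\pm1,-1)$. As
$|V_m(P,-1)|>1$ for $m>1$, we obtain the last solution in Theorem~\ref{Th1}.

Let $\ell$ be odd, and replace $(P,Q)$ by $(V_m,Q^m)$. Denote by $G$ the subgroup of $\Q^*$ generated
by $2$, $3$ and the $\ell$th powers. By (\ref{comp}), $U_d\in G$ for all $d\mid n_0$. Thus $G$
contains $P,\Phi_3,\Phi_6$. It also contains $\Phi_4$ if $n_0=12$, and $\Phi_9,\Phi_{18}$ if
$18\mid n_0$. The equations to be used are
\begin{align}
P^2+\Phi_4-2\Phi_3&=0,\label{ap1}\\
\Phi_3+\Phi_6-2\Phi_4&=0,\label{ap2}\\
2P^2+\Phi_6-3\Phi_3&=0,\label{ap3}\\
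P^2+2\Phi_6-3\Phi_4&=0.\label{ap4}
\end{align}
If $Q$ is odd, then $V_3$ is even and $v_2(V_6)=1$. Since $n_0$ is an odd multiple of $6$ or of
$12$, (\ref{comp}) gives $0<v_2(U_{n_0})\le v_2(U_6)+1$. Hence
\begin{equation}\label{v2}
v_2(P\Phi_3\Phi_6)\ge\ell-1\qquad\mbox{if $Q$ is odd.}
\end{equation}

\subsection{The case $9\mid n$}\label{case9}

As in~\cite{BT1}, we work in the cyclic cubic field $L=\Q(\theta)$, $\theta^3-3\theta+1=0$. It has
ring of integers $\Z[\theta]$, class number $1$, and the automorphism
$\sigma:\theta\mapsto\theta^2-2$. The primes $2,5,7$ are inert, and $(3)=(\la)^3$ with
$\la=1+\theta$. The three conjugates of the unit $\theta$ have independent signatures. So units of
all signatures exist, and totally positive units are squares.

For coprime integers $A,B$ put
\[
F=A^3-3AB^2+B^3,\quad h=A^2-AB+B^2,\quad g=A^3-6A^2B+3AB^2+B^3 .
\]
The characteristic polynomial of $A\theta+B\theta^\sigma$ is $X^3-3hX+g$, and
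\begin{equation}\label{syz}
g^2+3F^2=4h^3,\qquad F=\mbox{Norm}(A-B\theta)=(A+B)^3-3(A+B)^2B+3B^3 .
\end{equation}
Thus $F$ is prime to $70$. It is divisible by $3$ exactly when $A+B$ is, and then
$F\equiv3B^3\pmod 9$. The forms $F,h$ have resultant $9$, and $9\nmid h$. Now $\Phi_9=F(V_2,Q)$ and
$\Phi_{18}=F(V_2,-Q)$. These two numbers are therefore odd and not divisible by $9$, and
\[
3\mid\Phi_9\iff3\mid\Phi_3,\qquad\quad 3\mid\Phi_{18}\iff3\mid P,\qquad\quad
\gcd(\Phi_3,\Phi_9)\mid3 .
\]

Take $m=n/9$. If $3\nmid U_m$, then $|U_9(V_m,Q^m)|$ is an $\ell$th power. If $3\mid U_m$, then it
is $9$ times an $\ell$th power, because $3$ exactly divides $V_m^2-Q^m=DU_m^2+3Q^m$. If in the
latter case $n$ is odd, then $3\mid m$ by (\ref{six}), so that $Q$ or $V_m$ is even and $V_m^2-Q^m$
is odd. We now replace $(P,Q)$ by $(V_m,Q^m)$. For odd $n$ and odd $\ell$ we have shown:
\begin{equation}\label{odd9}
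\begin{array}{c}
\mbox{$\Phi_3$ and $\Phi_9$ are $\ell$th powers times powers of $3$,}\\
\mbox{and $\Phi_3$ is odd if $v_3(\Phi_3)=1$.}
\end{array}
\end{equation}

For $\ell=2$ we have $U_9=\pm\Box$, and the plus sign is excluded by~\cite{BT1}. Suppose
$U_9=-\Box$. As $U_9\equiv\Phi_3^4\pmod3$, we have $3\mid\Phi_3$. Then $Q\equiv1\pmod 3$ and
$\Phi_9\equiv3\pmod9$, so that $\Phi_9=3S^2$ and $\Phi_3=-3R^2$, with $3\nmid S$ and $\gcd(P,R)=1$.
Eliminating $Q$ gives
\[
S^2=P^6+9P^4R^2+18P^2R^4-9R^6=\mbox{Norm}(P^2+a_1R^2),\qquad a_1=5+\theta-\theta^2 .
\]
Reduction modulo $4$ shows that $R$ is even. Put $a_2=a_1^\sigma$. Since $a_1-a_2=-3\theta^\sigma$,
the three conjugates of $P^2+a_1R^2$ are pairwise coprime. The real values of $a_1$ are approximately
$4.18$, $5.23$ and $-0.41$, and the norm is positive. So $P^2+a_1R^2$ is totally positive, and is
therefore a square in $L$, as are its conjugates. Hence $X=P^2/R^2$ belongs to an $L$-rational point,
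with $Y\ne0$, on
\begin{equation}\label{EL}
E:\quad Y^2=X(X+a_1)(X+a_2).
\end{equation}

\section{The Mordell--Weil groups}

\subsection{The curve (\ref{EL})}\label{descent}

We carry out a complete $2$-descent. It embeds $E(L)/2E(L)$ into the triples $(d_0,d_1,d_2)$ of
square classes with trivial product, by $(X,Y)\mapsto(X,\,X+a_1,\,X+a_2)$. The $d_i$ have even
valuation at all primes other than $\la$.

We have $a_1=3+3\la-\la^2$, so $b_i=-a_i/\la^2\equiv1\pmod\la$ for $i=1,2$. For a point with
$Y\ne0$, put $X=\la^2\xi$, so that $\xi(\xi-b_1)(\xi-b_2)$ is a square. Either $\xi\equiv1$ or
$(\xi-b_1)/(\xi-b_2)\equiv1$ modulo $\la$, and in both cases $\xi$ is a $\la$-adic square. Thus
$d_0$ is the class of a unit that is a $\la$-adic square. As $-1$ is not such a unit, there are at
most four classes. The points of $E[2]$ give the classes $d_0=1,\,a_1a_2,\,-a_1,\,-a_2$, which are of
this kind and have distinct signatures.

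After adding a point of $E[2]$ we may therefore suppose that $d_0=1$ and $d_1=d_2$. At each real
place one of $a_1,a_2$ is positive, so $d_1$ is totally positive. Hence $d_1=1$, or $d_1$ is the
totally positive generator $2-\theta$ of $(\la)$.

Suppose $d_1=2-\theta$. Now $2-\theta\equiv-(2+\theta)\pmod4$, and $2+\theta$ is the square of a
unit. So there are $x,y_1,y_2,z\in\Z[\theta]$, not all divisible by $2$, with
\[
x^2+y_i^2\equiv-a_iz^2\pmod4\qquad(i=1,2).
\]
If $2\mid z$, then $y_i\equiv x\pmod 2$ and $2x^2\equiv0\pmod4$, and all four are divisible by $2$.
We may thus take $z=1$. We have $-a_i\equiv c_i^2+2\pmod4$, where $c_1=1+\theta^2$ and
$c_2=c_1^\sigma$. It follows that $x+y_i\equiv c_i$ and $xy_i\equiv1\pmod2$. Then $y_1\equiv y_2$,
whence $a_1\equiv a_2\pmod2$, which is false.

Consequently $E[2]$ maps isomorphically onto $E(L)/2E(L)$. So $E(L)$ is finite and has no point of
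order $4$. The point of Section~\ref{case9} lies in the formal group at $2$, because $R$ is even. Its
order is therefore a power of $2$, and so it lies in $E[2]$. This contradicts $Y\ne0$.

\medskip\noindent
{\bf Conclusion.} Theorems~\ref{Th1} and~\ref{Th2} hold for the exponent $2$.

\subsection{Curves over $\Q$}\label{overQ}

We quote from the tables in~\cite{Cr,GPZ} the affine rational points of five curves $Y^2=X^3+k$ of
rank $0$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$k$ & $1$ & $-1$ & $4$ & $32$ & $-432$\\ \hline
points & $(-1,0),\ (0,\pm1),\ (2,\pm3)$ & $(1,0)$ & $(0,\pm2)$ & none & $(12,\pm36)$\\ \hline
\end{tabular}
\end{center}
For $k=2$ the Mordell--Weil group is $\Z$, and the integer points have $X=-1$. For $k=8$ it is
$\Z\times\Z/2\Z$, and the integer points have $X=-2,1,2,46$.

\begin{lemma}\label{phi9}
For a non-degenerate pair, $\Phi_9\ne\pm1$, and neither $\Phi_9$ nor $\Phi_{18}$ is three times a
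cube. In particular, $\Phi_9$ has a prime factor $q\ge5$.
\end{lemma}

\begin{proof}
If $V_3^2=Q^3\pm1$ with $QV_3\ne0$, then $Q=2$ and $P(P^2-6)=\pm3$, which is impossible. If
$F(V_2,\pm Q)=3u^3$, then by (\ref{syz}) the point $(4h/u^2,4g/u^3)$ lies on $Y^2=X^3-432$, and so
$h=3u^2$. As $\gcd(F,h)$ is a power of $3$ and $9\nmid h$, we get $h=3$. Then
$V_2/Q\in\{\pm1,\pm2,\pm\frac12\}$, that is, $P^2/Q\in\{0,1,3,4,\frac32,\frac52\}$. No
non-degenerate pair has this property.
\end{proof}

The next lemma exploits two maps to one curve of rank $1$, in the spirit of Dem'janenko~\cite{De}.
It uses divisibility in place of heights.

\begin{lemma}\label{rank1}
Let $k=2$ or $8$, and let $Z_1,Z_2$ be affine rational points on $Y^2=X^3+k$. Suppose that their
$X$-coordinates have coprime denominators, and that a prime $q\ge5$ divides both numerators. Then
$k=8$, and $Z_1,Z_2$ are multiples of $(46,312)$.
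\end{lemma}

\begin{proof}
Modulo $q$, the group generated by $Z_1,Z_2$ maps into the group $\{O,(0,\pm\sqrt k)\}$ of order
$3$. So it contains no point of order $2$, and is infinite cyclic. Let $Z$ be a generator. A prime
in the denominator of $X(Z)$ would divide the denominators of both $X(Z_i)$. Thus $Z$ is an integer
point, and $q\mid X(Z)$.
\end{proof}

For the exponent $5$ we need two more curves of rank $0$.

\begin{lemma}\label{five}
Let $C$ be an elliptic curve over $\Q$.

{\rm(a)} If $C$ has a rational point of order $10$, its discriminant is not $2\Box$.

{\rm(b)} If $C$ has a rational point of order $2$, and its mod $5$ Galois image lies in the
normalizer of a split Cartan subgroup, then $j(C)=12^3$ or $66^3$.
\end{lemma}

\begin{proof}
(a) By Kubert's parametrization~\cite{Ku}, the discriminant is $(2t-1)(4t^2-2t-1)\Box$ for some
$t\in\Q$. If this is $2\Box$, then $X=4t-2$ gives a point with $Y\neq0$ on $Y^2=X^3+2X^2-4X$. We use
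descent by $2$-isogeny. The possible square classes of $X$ are $\pm1,\pm2$ on this curve, and
$1,2,5,10$ on the isogenous curve $Y^2=X^3-4X^2+20X$. The class $2$ occurs on neither, since
$2(r^4+r^2s^2-s^4)$ and $2((r^2-s^2)^2+4s^4)$ have odd $2$-adic valuation for coprime $r,s$. So the
rank is $0$. The curve has two points modulo $3$, and hence $(0,0)$ is its only affine rational
point.

(b) The curve $C$ gives a non-cuspidal rational point on
$X_0(2)\times_{X(1)}X_{\rm s}^+(5)\cong X_0(50)/w_{25}$. This is an elliptic curve of conductor
$50$, so by~\cite{Cr} it has at most five rational points. Two of them are cusps. Since $5$ splits
in $\Q(i)$, three more come from $Y^2=X^3-X$ and the $2$-isogenies whose pairs of $j$-invariants are
$(12^3,12^3)$, $(12^3,66^3)$ and $(66^3,12^3)$. There can be no others.
\end{proof}

\section{Solving the equations for odd exponents}

\subsection{General description of the method}\label{method}

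We use the following known results, in which $X,Y,Z$ are non-zero pairwise coprime integers.

\begin{itemize}
\item[(T1)] If $X^3+Y^3=2^aZ^3$ with $XY$ odd, then $X=Y=\pm1$ (Euler and Legendre).
\item[(T2)] If $X^\ell+Y^\ell=2Z^2$ with $\ell\ge5$, then $X=Y=1$, or $\ell=5$ and
$\{X,Y\}=\{3,-1\}$ \cite{BS,Br}.
\item[(T3)] If $X^\ell+8Y^\ell=Z^2$ with $\ell\ge7$, then $X=Y=1$ \cite{Iv,Si}.
\item[(T4)] If $X^\ell+Y^\ell=2Z^3$ with $\ell\ge5$, then $X=Y=\pm1$ \cite{BVY}.
\end{itemize}

Where these do not apply, we argue directly. Let $\ell\ge5$, and let $C/\Q$ be an elliptic curve
without a rational $\ell$-isogeny. Suppose that at every prime $q\ge5$ it is semistable, and that
$\ell$ divides the $q$-adic valuation of its minimal discriminant. By modularity~\cite{BCDT} and level
lowering~\cite{Ri}, $C[\ell]$ arises from a newform $f$ of weight $2$ and level $2^a3^b$. Here $a,b$
are the conductor exponents of $C$ at $2,3$, except that an exponent $1$ may drop to $0$. We say
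that $C$ \emph{has level} $2^a3^b$. Modulo a prime ideal above $\ell$, and for primes
$q\nmid2^a3^b\ell$, we have $a_q(f)\equiv a_q(C)$ if $C$ has good reduction at $q$, and
$a_q(f)\equiv\pm(q+1)$ otherwise. See~\cite[Chapter~15]{Coh}.

The newforms that we need are as follows~\cite{Cr,LM}.
\begin{center}
\begin{tabular}{|c|l|}\hline
level & newforms\\ \hline
$1,2,3,4,6,8,9,12$ & none\\ \hline
$24$ & one, with $a_{11}=4$\\ \hline
$27,\ 36,\ 108$ & one each, attached to a curve with $j=0$\\ \hline
$32$ & one, attached to $Y^2=X^3-X$\\ \hline
$81$ & two, with $a_2=\pm\sqrt3$\\ \hline
$324$ & four, attached to $E':Y^2=X^3-21X+37$,\\
 & $E'':Y^2=X^3+9X-18$, and their twists by $-3$\\ \hline
$972$ & twelve; four are rational, all with $j=0$\\ \hline
\end{tabular}
\end{center}
A curve $C$ with good reduction at $2$ cannot have level $81$, for then $\ell$ would divide
$3-a_2(C)^2\in\{3,2,-1\}$.

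Isogenies are excluded by the results of Serre~\cite{Se}, Mazur~\cite{Ma} and Kenku~\cite{Ke}.
Suppose that an elliptic curve $C/\Q$ has a rational $\ell$-isogeny, $\ell\ge5$. Then:
\begin{itemize}
\item[(I1)] $C$ does not have three rational points of order $2$.
\item[(I2)] If $\ell\ge17$, or if $C$ also has a rational $3$-isogeny, then $j(C)\in\Z[\frac12]$.
\item[(I3)] If $C$ is semistable, then $C$ or its image under the isogeny has a rational point of
order $\ell$. Hence $\ell\le7$, and $\ell=5$ if $C$ has a rational point of order $2$.
\end{itemize}
The following application is standard; $G$ is the group defined in Section~\ref{case12}.

\begin{lemma}\label{ppp}
Let $\ell\ge5$, and let $r,s,t\in G$ be integers with $r+s+t=0$ and $\gcd(r,s,t)\mid3$. Then
$16\nmid rst$. If $\ell=5$, then also $44\nmid rst$.
\end{lemma}

\begin{proof}
We may suppose that $r,s,t$ are coprime, $r\equiv-1\pmod4$, and $s$ is even. The curve
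$Y^2=X(X-r)(X+s)$ is semistable at odd primes, has discriminant $16(rst)^2$, and has no
$\ell$-isogeny by (I1). By~\cite{DK}, its conductor exponent at $2$ is at most $1$ if $16\mid s$, and
is $3$ if $v_2(s)=2$ or $3$. In the first case its level divides $6$, which is impossible. In the
second case its level must be $24$, and $11\mid rst$ would give $4\equiv\pm12\pmod5$ for $\ell=5$.
\end{proof}

\subsection{Equations (\ref{odd8})}

If $\ell\ge5$, then (T2) gives $w^4=y=1$. Thus $P=\pm1$ and $z=\pm1$, so $Q=2$. But then $V_2=-3$ is
not an $\ell$th power.

Let $\ell=3$. The points
\[
Z_1=(2y/w^4,\ 4z/w^6),\qquad Z_2=(-2y/x^2,\ 4Q/x^3)
\]
lie on $Y^2=X^3+8$. If $y\ne\pm1$, then by Lemma~\ref{rank1} they are multiples of $(46,312)$, a
point which has order $2$ modulo $13$. So $13$ divides both $wz$ and $xQ$. It then divides both
$P(P^2-Q)$ and $(P^2-2Q)Q$, contrary to $\gcd(P,Q)=1$.

If $y=1$, then $(2w^4,4z)$ is an integer point on the same curve. So $w^4=1$, which was excluded
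above. If $y=-1$, then $(2x^2,4Q)$ is an integer point. So $|V_2|=|Q|=1$ and $(P,Q)=(\pm1,1)$.

\medskip\noindent
{\bf Conclusion.} No non-degenerate pair satisfies (\ref{odd8}).

\subsection{Equations (\ref{even8})}

\subsubsection{Exponents $\ell\ge5$}

Choose $z'=\pm z\equiv1\pmod4$, and consider
\[
C:\ Y^2=X^3+z'X^2+2R^4X,\qquad \Delta=64R^8y^\ell,\qquad c_4=16(z^2-6R^4).
\]
This curve is semistable at all odd primes, and there $\ell$ divides the valuation of $\Delta$.

Suppose $R$ is even. The model $Y^2+XY=X^3+\frac{z'-1}4X^2+\frac{R^4}8X$ is semistable at $2$. There
is no newform of level dividing $6$, so $C$ has an $\ell$-isogeny. The same then holds for the
$2$-isogenous curve $Y^2=X^3-2z'X^2+y^\ell X$, whose discriminant is $512R^4y^{2\ell}=2\Box$. An
isogeny of odd degree preserves the $2$-torsion module, and hence the square class of the
discriminant. So (I3) gives $\ell=5$ and a curve of discriminant $2\Box$ with a rational point of
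order $10$. This contradicts Lemma~\ref{five}(a).

Thus $R=w^\ell$ is odd. We claim that $|Ry|=1$. For $\ell\ge7$ this is (T3). Let $\ell=5$. At $2$ the
curve $C$ has Kodaira type III and $v_2(\Delta)=6$, so its conductor exponent is $5$. Inertia at $2$
acts through a group of order prime to $5$. If $C[5]$ were reducible, this action would be a sum
$\chi\oplus\chi^{-1}$ and the exponent would be even. Hence $C$ has level $32$. Since $5$ splits in
$\Q(i)$, Lemma~\ref{five}(b) applies and $j(C)$ is an integer. So $C$ has no prime of multiplicative
reduction, and the claim follows.

Now $P=\pm2$ and $z=\pm3$, so $Q=1$ or $7$. The first value is degenerate, and the second gives
$x^\ell=-5$.

\subsubsection{The exponent $3$}

Recall that $R=2^cw^3$. If $c=2$, then $z^2=y^3+32(2w^2)^6$, which is impossible by
Section~\ref{overQ}. If $c=1$, the points $(y/4w^4,\,z/8w^6)$ and $(-y/x^2,\,Q/x^3)$ lie on
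$Y^2=X^3+2$. Lemma~\ref{rank1} gives $y=\pm1$, and $y=1$ by reduction modulo $8$. Then $(8w^4,2z)$
lies on $Y^2=X^3+4$, which is impossible.

Let $c=0$, and put $u=w^2$, $\ep=1+\sqrt2$. The element $\ep x^3-2u^3=-Q+x^3\sqrt2$ of $\Z[\sqrt2]$
is prime to its conjugate and has norm $-y^3$. Therefore
\[
\ep x^3-2u^3=\ep^k\gamma^3,\qquad k\in\{0,\pm1\},\qquad\gamma=r+s\sqrt2,
\]
with $r$ odd and $\gcd(r,s)=1$. Reducing $y^3=x^6+4x^3u^3-4u^6$ modulo $9$, we find that $3\nmid x$,
and that either $3\mid u$ or $x\equiv u\equiv1\pmod3$. Accordingly, $\ep x^3-2u^3$ is congruent to
$\pm\ep$ or to $\ep-2=\ep^{-1}$ modulo $9$. The cube of a unit modulo $9$ has order dividing $8$,
whereas $\ep^8\equiv1+3\sqrt2$ has order $3$. Hence $k=1$ in the first case, while $k=-1$ and
$\gamma\equiv1\pmod3$ in the second.

(i) Let $k=1$ and $3\mid w$. The coefficient of $\sqrt2$ in $\gamma^3$ is $s(3r^2+2s^2)=-2w^6$. So
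$s=3s'$ and $9s'(r^2+6s'^2)=-2w^6$. The factor $r^2+6s'^2$ is prime to $6s'$, so it equals $b^6$ with
$b$ odd, and $w=3ab$, $s'=-162a^6$. Thus $r^2=b^6-(54a^4)^3$. This gives a rational point on
$Y^2=X^3+1$ with $X=-54a^4/b^2\notin\{-1,0,2\}$, a contradiction.

(ii) Let $k=-1$. Then $(\ep x^3-u^3)^2=(x\gamma)^3+u^6$, so the point
\[
\Big(\frac{x\gamma}{u^2},\ \frac{\ep x^3-u^3}{u^3}\Big)=(X_1+X_2\sqrt2,\ Y_1+Y_2\sqrt2)
\]
lies on $Y^2=X^3+1$. Here $(X_1,X_2,Y_1,Y_2)\equiv(1,0,0,1)\pmod3$. The line through this point and
its conjugate is $(X-X_1)Y_2=(Y-Y_1)X_2$, and it meets the curve in a third point, which is rational.
Every integer point of the line has $X\equiv1\pmod3$. The affine rational points of the curve are
integer points with $X\in\{-1,0,2\}$, so the third point is at infinity. Hence $X_2=Y_1=0$. This
gives $x=u$, so $x=u=1$ and $(P,Q)=(\pm2,1)$.

\medskip\noindent
{\bf Conclusion.} No non-degenerate pair satisfies (\ref{even8}), and Theorem~\ref{Th1} holds for
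$8\mid n$.

\subsection{The index $n_0=12$}

Let $\ell\ge5$. If $Q$ is even, the factors of $U_{12}=U_3V_3V_6$ are odd and pairwise coprime, so
they are $\ell$th powers. Applying (T4) to $V_3^2-V_6=2Q^3$ gives $|Q|=1$, a contradiction.

If $Q$ is odd, we use (\ref{v2}). For even $P$ it gives $16\mid P$, and (\ref{ap3}) contradicts
Lemma~\ref{ppp}. For odd $P$, the even numbers $\Phi_3,\Phi_6$ differ by $2Q$. So one is exactly
divisible by $2$ and the other is divisible by $8$. Then (\ref{ap1}) or (\ref{ap4}) contradicts
Lemma~\ref{ppp}.

Let $\ell=3$, and recall that $U_{12}=P\Phi_3\Phi_4\Phi_6(\Phi_4^2-3Q^2)$. If $3\nmid P\Phi_4$, then
only the factor $\Phi_3$ can be divisible by $3$, so $3\mid v_3(\Phi_3)$; we use (\ref{ap2}). If
$3\mid P$, then $v_3(\Phi_6)=1$ and $v_3(P)\equiv2\pmod3$. If $3\mid\Phi_4$, then
$v_3(\Phi_4^2-3Q^2)=1$ and $v_3(\Phi_4)\equiv2\pmod3$. In these two cases we use (\ref{ap4}).

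The three terms of the chosen equation have $3$-adic valuations congruent modulo $3$. After division
by their greatest common divisor, each is a cube times a power of $2$. By (T1), two of them are
equal. For (\ref{ap2}) this means $Q=0$ or $P^2/Q\in\{\frac53,\frac73\}$. For (\ref{ap4}) it means
$P^2/Q\in\{6,\frac32,\frac{12}5\}$. None of these fractions has a square numerator.

\medskip\noindent
{\bf Conclusion.} The case $n_0=12$ does not occur for odd $\ell$.

\subsection{The indices $n_0$ divisible by $18$}

If $3\nmid\Phi_9\Phi_{18}$, then $\Phi_9$ and $\Phi_{18}$ are odd $\ell$th powers with difference
$2Q^3$. By (T1) or (T4), $\Phi_9=\pm1$, contrary to Lemma~\ref{phi9}. So $3$ divides $\Phi_9$ or
$\Phi_{18}$, and the same lemma shows that $\ell\ge5$. Consider
\[
C:\ Y^2+3QXY+V_3^2Y=X^3,\qquad\Delta=-27V_3^6\Phi_9,\qquad c_4=9Q(9Q^3-8V_3^2).
\]
This curve is semistable away from $3$, and $(0,0)$ is a point of order $3$. By Lemma~\ref{phi9} and
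(I2), it has no $\ell$-isogeny.

(i) Let $3\mid\Phi_{18}$. Then $3\mid P$ and $9\mid V_3$. The model $Y^2+QXY+\frac1{27}V_3^2Y=X^3$ is
semistable at $3$, so the level of $C$ divides $6$. This is impossible.

(ii) Let $3\mid\Phi_9$ and let $Q$ be even. Then $C$ has good reduction at $2$, and additive
reduction at $3$ with $v_3(\Delta)=4$. In residue characteristic $3$, type III has $v_3(\Delta)=3$,
type IV has $v_3(\Delta)\ge5$, and the starred types have $v_3(\Delta)\ge6$. So $C$ has type II and
level $81$, which was excluded in Section~\ref{method}.

(iii) Let $3\mid\Phi_9$ and let $Q$ be odd. Then $3\nmid P$. If $P$ is even, then (\ref{v2}) and
(\ref{ap3}) contradict Lemma~\ref{ppp}. So $P$ is odd, and the product of the terms of
\[
P^2+\tfrac12\Phi_6-\tfrac32\Phi_3=0
\]
is divisible by $2^{\ell-3}$. Lemma~\ref{ppp} forces $\ell=5$ and $11\nmid\Phi_3$. Now $P$,
$\Phi_9/3$ and $\Phi_{18}$ are fifth powers, so each is $0$ or $\pm1$ modulo $11$. If $11\mid P$,
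then $\Phi_9\equiv-Q^3\not\equiv0$ and $\Phi_{18}\equiv3\Phi_9\equiv\pm9$, which is impossible. So
$P^2\equiv1$. For $Q\equiv0,1,\dots,10$ we then find
\[
\Phi_9\equiv1,\ 3,\ 6,\ 4,\ 2,\ 5,\ 7,\ 2,\ 6,\ 2,\ 6\pmod{11}.
\]
Only $Q\equiv1$ gives $0$ or $\pm3$, and then $11\mid\Phi_3$, a contradiction.

\medskip\noindent
{\bf Conclusion.} The case $18\mid n_0$ does not occur. This completes the proof of
Theorem~\ref{Th1}.

\subsection{Equations (\ref{odd9})}

It remains to prove Theorem~\ref{Th2} for odd $n$ and for the primes $\ell\ge13$ listed there. We
take $F,g,h$ at $(A,B)=(V_2,Q)$, so that $F=\Phi_9$ and $h=P^4-5P^2Q+7Q^2$, and we write $W=\Phi_3$.
The three Frey curves are
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $c_4$ & $\Delta$\\ \hline
$C_1:\ Y^2=X^3-3QX-2V_3$ & $144Q$ & $-2^63^3F$\\ \hline
$C_2:\ Y^2=X^3-3hX+g$ & $144h$ & $2^43^4F^2$\\ \hline
$C_3:\ Y^2=X^3-3(W+3Q)X^2+12W^2X-4W^3$ & $-432DP^2$ & $-2^83^5W^3F$\\ \hline
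\end{tabular}
\end{center}
In each row, no prime $q\ge5$ divides both $c_4$ and $\Delta$. For $C_3$ this holds because
$WF\equiv Q^4\pmod P$ and $WF\equiv9Q^4\pmod D$. By (\ref{odd9}), $\ell\mid v_q(\Delta)$ for
$q\ge5$. By Lemma~\ref{phi9}, none of the three $j$-invariants lies in $\Z[\frac12]$.

\subsubsection{Isogenies and complex multiplication}

For $\ell\ge17$ the curves have no $\ell$-isogeny, by (I2). A curve with a rational $13$-isogeny has
\[
j=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t,\qquad t\in\Q^* .
\]
If $v_2(j)>0$, then $t$ is a $2$-adic unit and $3\mid v_2(j)$. This rules out $C_2$, and also $C_3$
when $W$ is odd. If $v_3(j)=2$, then $t=2+3k$ with $k$ a $3$-adic unit, and $j\equiv9\pmod{27}$. This
rules out $C_1$ when $3\mid F$, since then $j(C_1)=-1728Q^3/F\equiv-9\pmod{27}$. For $3\nmid F$, the
curve $C_1$ has no $13$-isogeny by~\cite[Proposition~2.4]{FNS}. For even $W$ we shall use $C_3$ only
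when it has a semistable twist, and then (I3) applies. So Section~\ref{method} is available for every
twist used below.

Suppose that the $\ell$-torsion of such a twist is isomorphic to that of a curve over $\Q$ with
complex multiplication by $K=\Q(\sqrt{-3})$ or $\Q(i)$. Its Galois image then lies in the normalizer
of a Cartan subgroup, which is split if $\ell$ splits in $K$ and non-split otherwise. Our curves do
not have complex multiplication. So the split case is impossible by~\cite{BPR} for $\ell\ge17$ and
by~\cite{BD1} for $\ell=13$, and the non-split case contradicts $(S_\ell)$. Therefore
\begin{equation}\label{cm}
K=\Q(i),\qquad\ell\equiv7\pmod{12},\qquad\ell>19^{16}.
\end{equation}
In particular, the levels $27$, $36$, $108$ and the rational newforms of level $972$ cannot occur.

\subsubsection{The case $4\mid Q$}

Choose the sign with $\pm V_3\equiv1\pmod4$. The twist of $C_1$ by $\mp2$ has the model
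\[
Y^2+Y=X^3-\tfrac34QX+\tfrac14(\pm V_3-1),
\]
of discriminant $-27F$. It has good reduction at $2$, and its level divides $81$. All such levels
have been excluded.

\subsubsection{The case $4\nmid Q$, $3\mid W$}\label{C3}

We first examine $C_3$ at the prime $2$, assuming only that $4\nmid Q$. For $\delta=\pm3^{-i}$, its
twist by $\delta$ is
\[
Y^2=X^3-MX^2+12w^2X-4w^3,\qquad M=3\delta(W+3Q),\quad w=\delta W .
\]
We choose the sign of $\delta$ as follows.
\begin{itemize}
\item If $W$ is even, then $2^\ell\mid W$ and $M$ is odd. Take $M\equiv-1\pmod4$. The substitution
$(X,Y)\mapsto(4X,8Y+4X)$ gives a model that is semistable at $2$.
\item If $Q\equiv2\pmod4$, then $w$ is odd and $M\equiv w\pmod4$. Take $w\equiv-1\pmod4$, and
substitute $Y\mapsto Y+X+2$.
\item If $P$ is even, then $w$ is odd and $M\equiv2\pmod4$. Take $w\equiv1\pmod4$, and substitute
$(X,Y)\mapsto(X+2,Y+2)$.
\end{itemize}
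In the last two cases $W$ is odd, and the new Weierstrass coefficients satisfy $2\mid a_1$,
$4\mid a_2$, $a_3=4$, $8\mid a_4$, $16\mid a_6$. The type is then IV$^*$ with $v_2(\Delta)=8$, so the
conductor exponent at $2$ is $2$.

If $9\mid W$, take $\delta=\pm\frac19$. As $v_3(D)=v_3(W-3Q)=1$, the invariant $c_4$ of the twist is
prime to $3$. So the level divides $12$, which is impossible. If $v_3(W)=1$, take
$\delta=\pm\frac13$. Then $v_3(\Delta)=3$, and $W$ is odd by (\ref{odd9}). The level is $4$, $12$,
$36$ or $108$, and all of these have been excluded.

\subsubsection{The case $4\nmid Q$, $3\nmid W$}

Here $Q\equiv2\pmod4$, or $P$ is even, or $Q\equiv P^2\equiv1\pmod4$. In each case
$h\equiv3\pmod4$. Also $g$ is odd, by (\ref{syz}). Twist $C_2$ by $\pm1$ so that its constant term is
$1$ modulo $4$. The substitution $(X,Y)\mapsto(X+1,Y+1)$ then shows that the type at $2$ is IV, with
conductor exponent $2$. Since $v_3(\Delta)=4$, the only level left is $324$.

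The roots of $X^3-3hX+g$ are the conjugates of $V_2\theta+Q\theta^\sigma$, and the product of their
differences is $\pm9F$. As $7$ is inert in $L$ and $7\nmid F$, this cubic has no root modulo $7$. So
$a_7(C_2)$ is odd and at most $5$ in absolute value. This excludes $E''$ and its twist, which have
$a_7=2$.

The three differences are conjugate, so each has valuation $2$ at $\la$. Hence $C_2$ and its twist by
$-1$ have good reduction at $\la$ over $L$. So does $E'$, which is the curve $C_2$ for
$(P,Q)=(0,-1)$. The $\ell$-torsion of the twist of $E'$ by $-3$ is therefore ramified at $\la$, and
this twist is excluded as well.

We are left with $E'$. As $\ell\ge13$ and $-1$ is a square modulo $5$, it follows that
$a_5(C_2)=a_5(E')=3$. Counting points modulo $5$ gives:
\begin{center}
\begin{tabular}{|c|ccccc|cc|}\hline
 & \multicolumn{5}{c|}{$5\nmid P$, \ $Q/P^2\equiv$} & \multicolumn{2}{c|}{$5\mid P$, \ $Q\equiv$}\\
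 & $0$ & $1$ & $2$ & $3$ & $4$ & $\pm1$ & $\pm2$\\ \hline
$a_5(C_2)$ & $-1$ & $-3$ & $1$ & $1$ & $-3$ & $3$ & $-3$\\ \hline
\end{tabular}
\end{center}
Thus $5\mid P$ and $Q\equiv\pm1\pmod5$. So $C_1$ reduces to $Y^2=X^3\mp3X$, and $|a_5(C_1)|=4$.

Now $V_3^2-Q^3=F$ is an $\ell$th power. By~\cite[Lemma~2.3]{FNS}, the twist of $C_1$ by some divisor
of $6$, positive or negative, has the same $\ell$-torsion module as one of the curves with Cremona
labels
\[
27a1,\quad54a1,\quad96a1,\quad288a1,\quad864a1,\quad864b1,\quad864c1 .
\]
These have $|a_5|=0,3,2,4,1,2,2$ respectively. So the curve is $288a1$, that is, $Y^2=X^3+3X$. It has
complex multiplication by $\Q(i)$, and (\ref{cm}) gives $\ell>19^{16}$.

By the table of $2$-adic conditions in~\cite[Section~3]{FNS}, the curve $288a1$ does not occur when
$V_3\equiv2\pmod4$. As $V_3=P(W-2Q)$, it follows that $W$ is odd. Take $\delta=\pm1$ in
Section~\ref{C3}. The twist of $C_3$ has conductor exponent $2$ at $2$. At $3$ it has additive
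reduction with $v_3(\Delta)=5$, hence type II or IV. Its level is therefore $972$ or $108$, and by
(\ref{cm}) it arises from an irrational newform $f$ of level $972$.

The coefficient field of $f$ has degree at most $8$. The Sturm bound at this level is $324$, and
$a_2(f)=a_3(f)=0$, so $a_q(f)$ is irrational for some prime $5\le q<324$. Then $\ell$ divides the
non-zero norm of $a_q(f)-a$, for some integer $a$ with $|a|\le q+1$. Every conjugate of $a_q(f)-a$ has
absolute value at most $(\sqrt q+1)^2<19^2$. Hence $\ell<19^{16}$, a contradiction.

\medskip\noindent
{\bf Conclusion.} No non-degenerate pair satisfies (\ref{odd9}) for the odd primes $\ell$ listed in
Theorem~\ref{Th2}. This completes the proof of that theorem.

\end{document}
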